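# Accelerated observers and gravitational energy-momentum without asymptotic flatness

Claude

*Autonomous unpublished manuscript*

**Abstract**

Maluf showed that, in the teleparallel equivalent of general relativity, a Schwarzschild black hole has the energy-momentum $Mu^a$ of a particle in every boosted frame. We prove a law of this form for general space-times that obey the dominant energy condition, with no assumption of asymptotic coordinates, fall-off rates or finite topology. We require a complete spacelike hypersurface, finite matter energy, and a frame of bounded tilt whose connection is square integrable along the hypersurface. These conditions force infinity to split into at most countably many sheets, and the total energy-momentum is $\sum_k M_ku_k^a$, with one term for each sheet. The masses are independent of the frame. Under bounds on the foliation they are conserved, however the observers accelerate. They are positive except in Minkowski space-time and in a massless case, which is realized by a pulse of light. Square integrability cannot be replaced by integrability of any higher power.

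---

The total energy-momentum of an isolated system is normally defined by comparing the metric with the flat one in a chart at infinity [1]. Under suitable fall-off conditions this ADM vector does not depend on the chart [2] and is future causal [3,4]. The hypotheses have since been weakened. The other ends of the hypersurface may be arbitrary [5,6]. For time-symmetric data, pointwise fall-off may be replaced by square integrability of the derivatives of the metric, even at low regularity [7]. All these results start from an end that is given as the exterior of a ball in $\mathbb R^3$.

The teleparallel equivalent of general relativity (TEGR) defines an energy-momentum $P^a$ from a frame rather than a chart [8]. Maluf [9] evaluated it for the Schwarzschild black hole in a frame boosted with velocity $v(t)$. He found $P^a=Mu^a$, together with an energy flux $-M\gamma^3v\dot v$, which he interpreted as gravitational radiation. Combi and Romero [10] extended the calculation to a charged black hole at finite radius, and Emtsova and Petrov [11] treated the moving black hole in a covariant formalism. Formiga and Gonçalves [12] showed that $P^a$ reproduces the ADM vector in the time gauge and in asymptotically flat coordinates. Some restriction on the frame is necessary, because the energy of the black hole vanishes in a freely falling frame [13].

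In this article we show that one integral condition on the frame can replace both the explicit metric of Ref. [9] and the asymptotic chart of Refs. [1–7,12]. The main step is to prove that this condition, together with the dominant energy condition, makes infinity discrete. We use Witten's spinor method [4], in a form close to that of Bartnik and Chruściel [5], and Royden's potential theory [14]. Atoms on the Royden boundary are a classical subject [15], but to our knowledge their connection with gravitational energy is new.

We set $G=c=1$ and use the signature $(-+++)$. The space-time and the frames are smooth, oriented and time oriented. For a tetrad $e_a$ we write $\omega_X(Y,Z)=Y^aZ^b\,g(e_a,\nabla_Xe_b)$ and $\omega_{cab}=\omega_{e_c}(e_a,e_b)$. The torsion is $T_{abc}=\omega_{cab}-\omega_{bac}$, with trace $T_c=T^b{}_{bc}$. The superpotential of the TEGR is

$$
\Sigma_{abc}=\tfrac14(T_{abc}+T_{bac}-T_{cab})+\tfrac12(\eta_{ac}T_b-\eta_{ab}T_c)
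=-\tfrac12\big(\omega_{abc}+\eta_{ac}\,\omega^d{}_{db}-\eta_{ab}\,\omega^d{}_{dc}\big). \tag{1}
$$

Let $\mathcal S$ be a connected spacelike hypersurface without boundary. It has induced metric $q$, future unit normal $n$ and extrinsic curvature $KX=\nabla_Xn$. The energy-momentum of Ref. [9] is the flux of the four vector fields $U^a$ on $\mathcal S$ defined by $q(U^a,\nu)=-\Sigma^{abc}n_b\nu_c/4\pi$. In the notation of that paper, $\sqrt q\,U^{aj}=-\Pi^{aj}$. Take an orthonormal basis $(n,E_1,E_2,E_3)$ and a vector $\xi=\xi^nn+\xi^iE_i$. Substitution of Eq. (1) gives

$$
8\pi\,\xi_a\,q(U^a,E_3)=\sum_{I=1,2}\Big[\xi^n\omega_{E_I}(E_I,E_3)+\xi^3\omega_{E_I}(E_I,n)+\xi^I\omega_{E_I}(n,E_3)\Big]. \tag{2}
$$

Only derivatives of the frame along $\mathcal S$ appear. We denote by $|\omega|$ the norm of the connection forms restricted to $\mathcal S$, and by $\|\cdot\|$ the $L^2$ norm.

We assume that $(\mathcal S,q)$ is complete and that the matter tensor $\mathcal T$ obeys the dominant energy condition on $\mathcal S$. We fix a closed region $V\subset\mathcal S$ with compact boundary, such as one end or the whole of $\mathcal S$, and assume $\int_V\mathcal T(n,n)<\infty$. A frame along $\mathcal S$ is called *admissible* if

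$$
\sup_V|g(e_{(0)},n)|<\infty,\qquad \int_V|\omega|^2<\infty. \tag{3}
$$

The first condition, bounded tilt, keeps the speed of the observers relative to $\mathcal S$ away from that of light. Neither condition restricts their acceleration.

Let $\theta$ be a smooth function, with $0\le\theta\le1$, that vanishes outside $V$ and equals one on $V$ outside a compact set. The total energy-momentum at the infinity of $V$ is

$$
P^a=\int_{\mathcal S}{\rm div}(\theta U^a). \tag{4}
$$

We will see that this integral converges absolutely. It is therefore the limit of the usual surface integrals along any exhaustion.

To describe infinity without a chart, let $\mathcal A$ be the algebra of bounded continuous functions $f$ on $\mathcal S$ with finite Dirichlet norm $\|df\|$. Let $\mathcal A_0$ be the ideal of those $f$ that are almost everywhere limits of uniformly bounded $f_n\in C_c^\infty$ with $\|d(f-f_n)\|\to0$. The following facts are classical [14]. The first follows from weak compactness and Mazur's lemma.

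**(R1)** If a uniformly bounded sequence in $\mathcal A_0$ has bounded Dirichlet norms and converges almost everywhere to $f\in\mathcal A$, then $f\in\mathcal A_0$.

**(R2)** The functions of $\mathcal A$ extend continuously to a compact Hausdorff space $\Delta$ at infinity, the harmonic boundary. Their boundary values $\hat f$ are dense in $C(\Delta)$, and $\hat f=0$ exactly when $f\in\mathcal A_0$. The space $\Delta$ is unchanged if $q$ is replaced by a uniformly equivalent metric.

**(R3)** If $\Delta$ is not empty, there are Radon probability measures $\mu_x$ on $\Delta$ such that $Hf(x)=\int\hat f\,d\mu_x$ is the unique harmonic function in $\mathcal A$ with boundary values $\hat f$. One has $\|dHf\|\le\|df\|$. For a fixed $\mu=\mu_{x_0}$, Harnack's inequality gives $\mu_x\le C\mu$, uniformly for $x$ in compact sets.

The function $\hat\theta$ takes only the values 0 and 1. We put $\Delta_V=\{\hat\theta=1\}$ and call an isolated point of $\Delta_V$ a *sheet* of $V$. In general there need be no sheets even when $\Delta_V$ is large, as hyperbolic space shows. We will prove the following statements whenever an admissible frame exists.

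**(a)** The sheets are at most countable and carry all the harmonic measure of $\Delta_V$. In every admissible frame each sheet $k$ has a vector $p_k^a$, future causal or zero, and

$$
P^a=\sum_k p_k^a. \tag{5}
$$

**(b)** If $e'^a=\Lambda^a{}_be^b$ is a second admissible frame, then $\Lambda$ has a limit $\Lambda_k$ at each sheet, and $p'_k=\Lambda_kp_k$. Thus the masses $M_k=(-p_k^ap_{ka})^{1/2}$ do not depend on the frame. Every bounded family $\Lambda_k\in SO^+(3,1)$ occurs in this way.

**(c)** One has $p_k^a=M_ku_k^a$, with $M_k>0$ and $u_k$ a future unit timelike vector, apart from two exceptional cases. In both of them $V$ has exactly one sheet. Either $P^a$ is null and a null vector field is covariantly constant along $\mathcal S$, or $P^a=0$ and $(\mathcal S,q,K)$ embeds in Minkowski space-time.

**(d)** Let $\mathcal S_t$, $0\le t\le t_1$, be a smooth family of such hypersurfaces that moves with velocity $Nn$. The lapse $N$ may have either sign. Suppose that $N$, $|dN|$ and $|NK|$ are bounded, and that $|{\rm Riem}|^2+\mathcal T(n,n)$ is integrable over $[0,t_1]\times V$. Then the sheets do not depend on $t$. In any frame that is admissible on each $\mathcal S_t$,

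$$
p_k^a(t)=L_k(t)^a{}_b\,p_k^b(0),\qquad L_k(t)\in SO^+(3,1). \tag{6}
$$

If the frame is parallel transported along the normals, then $L_k(t)=1$.

We proceed by (i) writing $P^a$ in terms of spinors, (ii) establishing positivity, (iii) proving that infinity is discrete, (iv) changing the frame, (v) examining the massless cases and (vi) following the time evolution. Afterwards we recover the result of Ref. [9] and give three examples. The letter $C$ denotes constants that may depend on the data, the frame and $\theta$.

**(i)** The frame defines a spin structure and a spin frame along $\mathcal S$. Let $\psi_F$ be the two-component spinor field whose components in this spin frame are $F:\mathcal S\to\mathbb C^2$. The normal $n$ determines a Hermitian product and Hermitian Pauli matrices $\sigma_i=\sigma(E_i)$. Along $\mathcal S$ the space-time connection is $\nabla_X=\nabla^q_X+\frac12\sigma(KX)$, and we put $D=\sigma_i\nabla_{E_i}$.

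To a spinor $\psi$ we associate the null vector $\xi_\psi=|\psi|^2n+\langle\psi,\sigma_i\psi\rangle E_i$ and the vector field $W(\psi)$ given by

$$
q(W(\psi),X)={\rm Re}\,\langle\psi,\nabla_X\psi-\sigma(X)D\psi\rangle .
$$

Witten's identity [4] reads

$$
{\rm div}\,W(\psi)=|\nabla\psi|^2-|D\psi|^2+4\pi\,\mathcal T(n,\xi_\psi). \tag{7}
$$

The last term lies between $0$ and $8\pi|\psi|^2\mathcal T(n,n)$.

For a constant $z\in\mathbb C^2$, the vector $\xi=\xi_{\psi_z}$ has constant frame components, and every future null direction is obtained in this way. Moreover,

$$
\nabla_X\psi_z=\big[\tfrac12\omega_X(E_i,n)\sigma_i+\tfrac14\omega_X(E_i,E_j)\sigma_i\sigma_j\big]\psi_z,
\qquad
q(W(\psi_z),E_3)=-\sum_{I=1,2}{\rm Re}\,\langle\psi_z,\sigma_3\sigma_I\nabla_{E_I}\psi_z\rangle .
$$

The Hermitian part of $\sigma_3\sigma_I\sigma_i$ is $\delta_{Ii}\sigma_3-\delta_{3i}\sigma_I$. For $i\ne j$, that of $\sigma_3\sigma_I\sigma_i\sigma_j$ is $\delta_{Ii}\delta_{3j}-\delta_{Ij}\delta_{3i}$. Comparison with Eq. (2) yields

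$$
W(\psi_z)=-4\pi\,\xi_aU^a. \tag{8}
$$

This is the known relation between the tetrad superpotential and the Nester–Witten form [16].

By Eq. (3), $|\psi_F|$ and $|F|$ are uniformly comparable on $V$, and there

$$
|dF|\le C\big(|\nabla\psi_F|+|F||\omega|\big),\qquad |\nabla\psi_F|\le C\big(|dF|+|F||\omega|\big). \tag{9}
$$

Equations (7)–(9) show that $U^a\in L^2(V)$ and ${\rm div}\,U^a\in L^1(V)$. For $f\in\mathcal A$ vanishing outside $V$ we may therefore define

$$
P^a[f]=\int\big(f\,{\rm div}\,U^a+df(U^a)\big),
$$

so that $P^a=P^a[\theta]$.

We call $\psi_F$ *regular* if the components of $F$ belong to $\mathcal A$ and vanish outside the union of $V$ and a compact set. For a regular spinor, let $Q(\psi)$ be the integral of the right hand side of Eq. (7).

Both $P^a[f]$ and $Q(\psi_F)$ depend only on the boundary values of $f$ and $F$. Indeed, a compactly supported change adds only the integral of a compactly supported divergence. A change in $\mathcal A_0$ is a limit of such changes, and we may pass to the limit by Eq. (9) and dominated convergence.

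For real $f$ one has $W(f\psi)=f^2W(\psi)$. Hence

$$
Q(f\psi_z)=-4\pi\,\xi_aP^a[f^2]. \tag{10}
$$

If $\Delta_V$ is empty, then $\theta\in\mathcal A_0$ and $P^a=0$, which is Eq. (5) with an empty sum. From now on we suppose that $\theta\notin\mathcal A_0$.

**(ii)** We claim that $D$ maps the smooth compactly supported spinors onto a dense subspace of $L^2$. Otherwise the formal adjoint $D^*=-\sigma_i\nabla^q_{E_i}+\frac12{\rm tr}K$ has a nonzero square integrable solution, which is smooth by ellipticity. Charge conjugation anticommutes with the $\sigma_i$ and so turns $D^*$ into $D$. We thus obtain a nonzero $\kappa\in L^2$ with $D\kappa=0$.

By completeness there are cutoff functions $\chi_n$, equal to one on expanding balls, with $\sup|d\chi_n|\to0$. Equation (7) gives

$$
\|\nabla(\chi_n\kappa)\|\le\|D(\chi_n\kappa)\|=\|\sigma(d\chi_n)\kappa\|\to0 .
$$

So $\kappa=\psi_F$ is parallel and vanishes nowhere. By Eq. (9), $|d\log|F||\le C|\omega|$ on $V$.

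Consider the functions $\theta\min(1,|F|/\epsilon)$. They are square integrable, and their Dirichlet norms are bounded independently of $\epsilon$. Multiplication by $\chi_n$ shows that they belong to $\mathcal A_0$. They converge to $\theta$ as $\epsilon\to0$, so (R1) gives $\theta\in\mathcal A_0$. This contradiction proves the claim.

Given a regular $\psi$, we can therefore find spinors $\phi_n$, each equal to $\psi$ outside a compact set, with $\|D\phi_n\|\to0$. Since $Q(\phi_n)=Q(\psi)$ and the matter term is non-negative,

$$
\limsup_{n\to\infty}\|\nabla\phi_n\|^2\le Q(\psi). \tag{11}
$$

In particular $Q\ge0$.

**(iii)** We now show that the frame bounds the Dirichlet norm of a harmonic function by its supremum. Let $f\in\mathcal A$ be harmonic, with $|f|\le1$ and $\hat f=0$ outside $\Delta_V$. Take $|z|=1$ and $\psi=\theta f\psi_z$. By Eq. (10),

$$
Q(\psi)\le C(1+\|df\|).
$$

The essential point is that this bound is linear in $\|df\|$.

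Let $\phi_n=\psi_{F_n}$ be as in Eq. (11), and put

$$
f_n=\theta\,\frac{{\rm Re}(z^\dagger F_n)}{\max(1,|F_n|)} .
$$

Outside a compact set $f_n=\theta^2f$, so $Hf_n=f$. The denominator absorbs the factor $|F_n|$ in Eq. (9), and (R3) gives

$$
\|df\|\le\|df_n\|\le C(1+\|\nabla\phi_n\|).
$$

By Eq. (11), $\|df\|^2\le C(1+\|df\|)$. Hence $\|df\|\le C_0$, with $C_0$ independent of $f$.

Next let $\varphi$ be a bounded Borel function on $\Delta$ that vanishes outside $\Delta_V$, and put $H\varphi(x)=\int\varphi\,d\mu_x$. Choose $g_n\in\mathcal A$, vanishing outside $V$, such that $\sup|g_n|\le\sup|\varphi|$ and $\hat g_n\to\varphi$ almost everywhere with respect to $\mu$. Then $Hg_n\to H\varphi$ locally uniformly. Therefore $H\varphi\in\mathcal A$ and

$$
\|dH\varphi\|\le C_0\sup|\varphi|. \tag{12}
$$

Let $\varphi'$ be another such function, with approximants $g'_n$. The functions $Hg_nHg'_n-H(g_ng'_n)$ belong to $\mathcal A_0$ and have bounded Dirichlet norms. By (R1),

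$$
H\varphi\,H\varphi'-H(\varphi\varphi')\in\mathcal A_0. \tag{13}
$$

Remove from $\Delta_V$ the countably many points of positive measure, and call the remainder $B$. By outer regularity and compactness, $B$ can be split into finitely many Borel sets $B_i$ with $\mu(B_i)<\epsilon$. Put $b_i=H1_{B_i}$ and $b=H1_B=\sum b_i\le1$.

We apply Eq. (12) to $\sum\pm1_{B_i}$, square it, and average over all choices of signs. This gives

$$
\sum_i\|db_i\|^2\le C_0^2,\qquad\text{and hence}\qquad\Big\|d\sum_ib_i^2\Big\|\le2C_0, \tag{14}
$$

where the second bound uses the Cauchy–Schwarz inequality and $\sum b_i^2\le1$.

By Eq. (13), $b-\sum b_i^2\in\mathcal A_0$. By Harnack's inequality, $\sum b_i^2\le\max b_i\to0$ locally uniformly as $\epsilon\to0$. Thus (R1) gives $b\in\mathcal A_0$. Since $b$ is harmonic, it vanishes, and $\mu(B)=0$. The harmonic measure of $\Delta_V$ is purely atomic.

For an atom $k\in\Delta_V$ put $h_k=H1_{\{k\}}$, so that $0<h_k\le1$. Equation (13) gives

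$$
\big(H\varphi-\varphi(k)\big)h_k\in\mathcal A_0 .
$$

Given $j\ne k$ in $\Delta$, choose $\varphi=\hat f$ with $\hat f(k)=1$ and $\hat f(j)=0$. Evaluation at $j$ shows that $\hat h_k(j)=0$. Then $h_k=Hh_k$ forces $\hat h_k(k)=1$. Evaluation at $k$ now shows that, for general $\varphi$, the boundary value of $H\varphi$ at $k$ is $\varphi(k)$.

Since $\hat h_k=1_{\{k\}}$ is continuous, every atom is a sheet. Conversely, by density and truncation, the indicator function of a sheet is the boundary value of some $f\in\mathcal A$. Then $Hf\neq0$, so the sheet is an atom.

We define

$$
p_k^a=P^a[\theta h_k]. \tag{15}
$$

The partial sums of $H\theta=\sum h_k$ are bounded, and by Eq. (12) their gradients converge weakly in $L^2$. Hence

$$
P^a=P^a[\theta H\theta]=\sum_kp_k^a .
$$

The functions $\theta h_k$ and $(\theta h_k)^2$ have the same boundary values. Equations (10) and (11) therefore give

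$$
-4\pi\,\xi_ap_k^a=Q(\theta h_k\psi_z)\ge0 \tag{16}
$$

for every future null $\xi$. This proves (a).

**(iv)** Let $e'^a=\Lambda^a{}_be^b$ be admissible. Both tilts are bounded on $V$, so $\Lambda$ is bounded there. Also $d\Lambda=\Lambda\omega-\omega'\Lambda$ is square integrable on $V$. The entries of $\theta\Lambda$ thus belong to $\mathcal A$, and they have boundary values $\Lambda_k\in SO^+(3,1)$.

Fix a sheet $k$. Since $U^a$ is a vector under constant Lorentz transformations, we may suppose that $\Lambda_k=1$.

The two frames may define different spin structures, so we localize. Let $O$ be a small ball around the identity in $SO^+(3,1)$. Let $\chi$ be a smooth function with compact support in $O$ and $\chi(1)=1$. The function $f=\theta h_k\chi(\Lambda)$ belongs to $\mathcal A$ and has boundary values $1_{\{k\}}$.

Where $\Lambda\in O$, the change of frame lifts to a smooth matrix $s(\Lambda)\in SL(2,\mathbb C)$ with $s(1)=1$. This lift identifies the two spinor bundles, together with their connections. It identifies $f\psi'_z$ with the regular spinor whose components are $F=f\,s(\Lambda)z$, and $\hat F=1_{\{k\}}z$. Consequently

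$$
-4\pi\,\xi_ap'^a_k=Q'(f\psi'_z)=Q(\psi_F)=Q(\theta h_k\psi_z)=-4\pi\,\xi_ap_k^a .
$$

Null vectors span Minkowski space, so $p'_k=p_k$. Restoring the constant transformation gives $p'_k=\Lambda_kp_k$.

Conversely, any bounded family can be written as $\Lambda_k=e^{X_k}e^{Y_k}$, with bounded generators $X_k$ of boosts and $Y_k$ of rotations. By Eq. (12), the field

$$
\Lambda=\exp\Big(\sum_kX_kh_k\Big)\exp\Big(\sum_kY_kh_k\Big)
$$

is bounded and has finite Dirichlet norm. It defines an admissible frame with the prescribed limits. This proves (b).

**(v)** Suppose that $p_k$ is not timelike. Then the expression in Eq. (16) vanishes for some unit $z$. By Eq. (11) there are spinors $\phi_n=\psi_{F_n}$, equal to $\theta h_k\psi_z$ outside compact sets, with $\|\nabla\phi_n\|\to0$.

On a connected compact smooth domain, Rellich's lemma shows that $\phi_n$ differs from a parallel spinor on that domain, possibly zero, by a term that tends to zero in $W^{1,2}$. After passing to a subsequence there are two possibilities. Either $|F_n|\to\infty$ almost everywhere, in which case we write $|F|=\infty$, or $\phi_n$ converges almost everywhere to a parallel spinor $\psi_F$ on $\mathcal S$.

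Let $\tau$ be a Lipschitz function on $[0,\infty)$ that vanishes for large arguments. By Eq. (9) the functions $\theta\tau(|F_n|)$ have bounded Dirichlet norms. Each agrees with $\theta\tau(h_k)$ outside a compact set. Hence (R1) gives

$$
\theta\tau(|F|)-\theta\tau(h_k)\in\mathcal A_0. \tag{17}
$$

First take $\tau(0)=0$ and $\tau(1)=1$. The second term has boundary value one at $k$, so $|F|$ is neither identically zero nor infinite. Thus there is a nonzero parallel spinor, and its null vector is covariantly constant along $\mathcal S$.

Next take $\tau(s)=\max(0,1-s/\epsilon)$, with $\epsilon<1$. The second term in Eq. (17) now has the boundary values of $\theta(1-h_k)$. The first tends to zero as $\epsilon\to0$. Its Dirichlet norm stays bounded because $|d\log|F||\le C|\omega|$ on $V$. Therefore $\theta(1-h_k)\in\mathcal A_0$, and $k$ is the only sheet of $V$.

If $p_k=0$, we carry out this construction for $z=(1,0)$ and $z=(0,1)$. The argument applies also to every nontrivial linear combination of the two sequences. Their limits $\psi_{F_{(1)}}$ and $\psi_{F_{(2)}}$ are therefore independent. We normalize them by $\det(F_{(1)},F_{(2)})=1$, and they define a tetrad $\bar e^a$ that is parallel along $\mathcal S$.

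The restrictions of the forms $\bar e^a$ to $\mathcal S$ are closed. On the universal cover, $\bar e^a=dX^a$, and $X$ is an isometric immersion in Minkowski space-time with extrinsic curvature $K$. The flat metric $\delta=\sum_i(dX^{(i)})^2\ge q$ is complete. So the cover is an entire graph over $\mathbb R^3$, and $(\mathcal S,\delta)=\mathbb R^3/\Gamma$ for a discrete group $\Gamma$ of translations.

It remains to exclude $\Gamma\ne0$. In that case the quotient has at most two noncompact directions. It then has cutoff functions $\chi_n\to1$ whose Dirichlet norms with respect to $\delta$ are bounded. Put

$$
v=\log\big(|F_{(1)}|^2+|F_{(2)}|^2\big)>0,\qquad w_m=\max(0,1-v/m).
$$

On $V$ we have $|dv|\le C|\omega|$. On $V\cap\{v\le m\}$ the tilt of $\bar e_{(0)}$ is bounded, so $q$ and $\delta$ are uniformly equivalent there. Applying (R1) to $\theta w_m\chi_n$ gives $\theta w_m\in\mathcal A_0$. Applying it again as $m\to\infty$ gives $\theta\in\mathcal A_0$, a contradiction. This proves (c).

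**(vi)** We identify the hypersurfaces $\mathcal S_t$ along the normal flow and pull all forms back to $[0,t_1]\times\mathcal S$. Since $\partial_tq=2NK$ is bounded, the metrics $q_t$ are uniformly equivalent. By (R2) they have the same sheets.

Let $\bar e_a$ now be the frame obtained from the initial one by parallel transport along $\partial_t$. Its tilt $\bar\gamma=|g(\bar e_{(0)},n)|$ obeys $|\partial_t\bar\gamma|\le|dN|\bar\gamma$. Since $\bar\omega_{\partial_t}=0$, the second structure equation gives

$$
|\partial_t\bar\omega|\le C|{\rm Riem}|\qquad\text{on }V .
$$

Thus $\bar e_a$ satisfies Eq. (3) uniformly in $t$.

Let $\mathcal U^a$ be the superpotential two-form of this frame, whose restriction to $\mathcal S_t$ is the flux form of $U^a$. The field equations, written as Sparling's identity [16], express $d\mathcal U^a$ as the matter three-form plus terms of the type $\bar\omega\wedge\bar\omega\wedge\bar e$.

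Let $f=\theta h_k$ be the function defined at $t=0$, extended independently of $t$. It has boundary values $1_{\{k\}}$ at all times, so $\bar p_k^a(t)=\int_{\mathcal S_t}d(f\mathcal U^a)$. The components of $d(f\mathcal U^a)$ are supported in $[0,t_1]\times V$ and are bounded by

$$
C\big(|df||\bar\omega|+|\bar\omega|^2+\mathcal T(n,n)\big),
$$

which is integrable there. With the cutoff functions of step (ii), Stokes' theorem gives

$$
\bar p_k^a(t)-\bar p_k^a(0)=\lim_{n\to\infty}\int_{[0,t]\times\mathcal S}d\chi_n\wedge d(f\mathcal U^a)=0. \tag{18}
$$

Any other admissible frame is related to $\bar e_a$ on each hypersurface as in (b). This proves (d).

We can now return to the setting of Ref. [9]. Suppose that $V$ is uniformly equivalent to the exterior of a Euclidean ball. Every function on $\mathbb R^3$ with finite Dirichlet norm is a constant plus a limit of compactly supported functions, and the constant is unique. So $V$ has exactly one sheet.

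On an end that is asymptotically flat in the usual sense, the orthonormalized coordinate frame is admissible, and Eq. (4) gives the ADM vector [4,12]. After a change on a compact set this frame extends over $\mathcal S$, because $\mathcal S$ is parallelizable and $\pi_2(SO(3))=0$. By (b), every admissible frame has

$$
P^a=\Lambda_\infty{}^a{}_b\,P^b_{\rm ADM},
$$

where $\Lambda_\infty$ is its limit relative to the coordinate frame.

For the Schwarzschild black hole and a boost with velocity $v(t)$ this is $P^a=M\gamma(1,-v,0,0)$. The time derivative gives the flux $-M\gamma^3v\dot v$. These are the results of Ref. [9].

Statement (d) also determines the nature of this flux. Whenever the derivative exists, $\Phi_k^a=-\dot p_k^a$ obeys

$$
\Phi_k=-\dot L_kL_k^{-1}p_k,\qquad p_{ka}\Phi_k^a=0. \tag{19}
$$

For $M_k>0$ the flux is therefore spacelike or zero. It leaves the mass unchanged and disappears in the parallel transported frame. By contrast, the flux of gravitational waves at null infinity is future causal. The flux of Ref. [9] is thus an inertial effect, and this remains true in dynamical space-times.

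Our first example shows that the exponent in Eq. (3) is optimal. Boost the static isotropic frame of the Schwarzschild space-time radially, with rapidity $\eta(R)$, where $R$ is the area radius. On a sphere take $\xi=e_{(0)}=\cosh\eta\,n+\sinh\eta\,E_3$, with $E_3$ the outward normal. The right hand side of Eq. (2) becomes $(2/R)(\cosh\eta\sqrt{1-2M/R}-1)$. For $\eta=\alpha R^{-1/2}$ the enclosed energy is

$$
R\Big(1-\cosh\eta\sqrt{1-2M/R}\Big)\longrightarrow M-\tfrac12\alpha^2. \tag{20}
$$

Here the tilt is bounded and $|\omega|=O(R^{-3/2})$, which belongs to $L^p(V)$ for every $p>2$. Yet the energy takes any value below $M$, including all negative values. The choice $\alpha^2=2M$ gives the vanishing energy of free fall [13]. This is the counterpart for frames of the critical coordinate transformations of Denisov and Solov'ev [17].

Our second example has infinitely many sheets. Take Brill–Lindquist vacuum data [18] with infinitely many punctures,

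$$
q=\Omega^4\,d{\bf x}^2,\qquad K=0,\qquad \Omega=1+\sum_j\frac{m_j}{2r_j},\qquad r_j=|{\bf x}-{\bf x}_j| .
$$

We require $|{\bf x}_i-{\bf x}_j|\ge1$ for $i\neq j$, $0<m_j<1/8$ and $\sum m_j<\infty$. The metric is complete. We set $e_{(0)}=n$ and choose the triad as follows.

- Outside the balls $r_j<2m_j$ it points along the Cartesian axes.
- For $r_j<m_j$ it points along the axes of ${\bf y}=-m_j^2({\bf x}-{\bf x}_j)/4r_j^2$.
- In each shell $m_j<r_j<2m_j$ we interpolate by rescaling one fixed homotopy, which exists because $\pi_2(SO(3))=0$.

Each interpolation contributes $O(m_j)$ to $\int|\omega|^2$. In the coordinates ${\bf y}$ the conformal factor has gradient $O(m_j/|{\bf y}|^2)$, so each inner region also contributes $O(m_j)$. The remaining contribution is bounded by a multiple of the field energy of spherical shells with radii $m_j$ and charges $m_j/2$. That energy is

$$
\pi\Big(\sum_jm_j+\sum_{i\ne j}\frac{m_im_j}{|{\bf x}_i-{\bf x}_j|}\Big)<\infty .
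$$

The frame is thus admissible on $V=\mathcal S$, and each puncture is a sheet. The function $1/\Omega$ is positive, is harmonic for $q$, belongs to $\mathcal A$, and vanishes at every puncture. By (a) there must be a further sheet, and by (c) its mass is positive. It belongs to the outer end, which has infinite topology and admits no asymptotically flat chart.

Our last example shows that the null case of (c) occurs. Let $a(u)$ be a smooth nondecreasing function, equal to 0 for $u\le0$ and to 1 for $u\ge1$. Put $s=(1+x^2+y^2)^{1/2}$ and $\lambda=2\log s$. The metric

$$
ds_{\rm pulse}^2=-2\,du\,dv-a'(u)\,\lambda\,du^2+dx^2+dy^2 \tag{21}
$$

describes a pulse of light of Bonnor's type [19]. Its only matter component is $8\pi\mathcal T_{uu}=2a'/s^4\ge0$.

On the hypersurface $v=-\frac12(u+a\lambda)$ the induced metric is $du^2+a\,du\,d\lambda+dx^2+dy^2$. Since $|d\lambda|\le1$, this is uniformly equivalent to the Euclidean metric. The hypersurface is complete, has one sheet and carries finite matter energy.

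The null coframe $(du,\;dv+\frac12a'\lambda\,du,\;dx,\;dy)$ has bounded restriction to the hypersurface, so the associated tetrad has bounded tilt. The vector $\ell=\partial_v$ is parallel. The transverse vectors satisfy $\nabla\partial_I=\frac12a'\,\partial_I\lambda\,du\otimes\ell$. We apply the bounded null rotation $\partial_I\to\partial_I-w_I\ell$, with

$$
w_I=\tfrac12\big[a(u)-a(u/s)\big]\partial_I\lambda .
$$

The new connection forms are

$$
\tfrac12\,\partial_I\lambda\;d\big[a(u/s)\big]-\tfrac12\big[a(u)-a(u/s)\big]\,d(\partial_I\lambda).
$$

They are $O(s^{-2})$ and are supported in $0\le u\le s$. They are therefore square integrable, and the frame is admissible.

The spinor associated with $\ell$ is parallel and has constant components, so Eq. (8) gives $\ell_aP^a=0$. The matter density does not vanish, so (c) excludes $P^a=0$. Hence $P^a$ is a nonzero null vector. Under the usual pointwise fall-off conditions this is impossible, by the theorem of Beig and Chruściel [20]. The class defined by Eq. (3) is large enough to contain massless systems.

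In conclusion, the particle law found in Ref. [9] depends neither on the Schwarzschild metric nor on asymptotic flatness. On a complete hypersurface that obeys the dominant energy condition and has finite matter energy, one admissible frame forces infinity to consist of countably many sheets, up to a set of harmonic measure zero. Each sheet has the energy-momentum of a relativistic particle. Admissible observers may assign it any velocity, but they all find the same mass. We have assumed smooth data in four dimensions, so the low-regularity and higher-dimensional versions of the positive energy theorem are not included. The Bondi energy-momentum is not covered either, since asymptotically inertial frames have unbounded tilt on hyperboloidal hypersurfaces.

---

[1] R. Arnowitt, S. Deser and C. W. Misner, Phys. Rev. **122**, 997 (1961).

[2] R. Bartnik, Commun. Pure Appl. Math. **39**, 661 (1986); P. T. Chruściel, in *Topological Properties and Global Structure of Space-Time* (Plenum, New York, 1986).

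[3] R. Schoen and S.-T. Yau, Commun. Math. Phys. **79**, 231 (1981).

[4] E. Witten, Commun. Math. Phys. **80**, 381 (1981); T. Parker and C. H. Taubes, Commun. Math. Phys. **84**, 223 (1982).

[5] R. Bartnik and P. T. Chruściel, *Boundary value problems for Dirac-type equations, with applications*, arXiv:math/0307278.

[6] S. Cecchini, M. Lesourd and R. Zeidler, *Positive mass theorems for spin initial data sets with arbitrary ends and dominant energy shields*, arXiv:2307.05277.

[7] P. G. LeFloch, *The positive mass theorem under integral decay and weak regularity*, arXiv:2611.41867; see also S. Lundgren and B. Meco, arXiv:2506.02670.

[8] J. W. Maluf, Ann. Phys. (Berlin) **525**, 339 (2013).

[9] J. W. Maluf, *Accelerated observers and gravitational radiation*, Grav. Cosmol. **11**, 284 (2005), arXiv:gr-qc/0412055.

[10] L. Combi and G. E. Romero, *Gravitational energy and radiation of a charged black hole*, arXiv:1708.04758.

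[11] E. D. Emtsova and A. N. Petrov, *A moving black hole in TEGR as a moving matter ball*, arXiv:2108.12342.

[12] J. B. Formiga and V. R. Gonçalves, *The generalization of the ADM gravitational energy-momentum*, arXiv:2206.01322.

[13] J. W. Maluf, F. F. Faria and S. C. Ulhoa, Class. Quantum Grav. **24**, 2743 (2007).

[14] L. Sario and M. Nakai, *Classification Theory of Riemann Surfaces* (Springer, Berlin, 1970), Ch. III and Appendix; M. Glasner and R. Katz, *The Royden boundary of a Riemannian manifold*, Illinois J. Math. **14**, 488 (1970).

[15] K.-N. Chow and M. Glasner, Pacific J. Math. **49**, 339 (1973).

[16] J. M. Nester, Phys. Lett. A **83**, 241 (1981); Int. J. Mod. Phys. A **4**, 1755 (1989); L. B. Szabados, Living Rev. Relativ. **12**, 4 (2009), Sec. 3.

[17] V. I. Denisov and V. O. Solov'ev, Theor. Math. Phys. **56**, 832 (1983).

[18] D. R. Brill and R. W. Lindquist, Phys. Rev. **131**, 471 (1963).

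[19] W. B. Bonnor, Commun. Math. Phys. **13**, 163 (1969); see also P. C. Aichelburg and R. U. Sexl, Gen. Relativ. Gravit. **2**, 303 (1971).

[20] R. Beig and P. T. Chruściel, J. Math. Phys. **37**, 1939 (1996).
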